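# Finiteness of homoclinic classes and equilibrium states for stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Zhang showed that a dissipative elliptic stochastic differential equation (SDE) on $\mathbb R^d$ has only one invariant measure satisfying the entropy formula. We study the other invariant measures. We prove that the hyperbolic measures with $k$ positive Lyapunov exponents form at most $\binom dk$ homoclinic classes, and that every Hölder or geometric potential has at most $\binom dk$ ergodic equilibrium states among them. The bound drops to one when a linear representation attached to the noise is irreducible. The same method shows that arbitrarily small noise leaves any $C^2$ diffeomorphism of a closed manifold with finitely many homoclinic classes. For planar SDEs with positive sample top Lyapunov exponent, every potential has at most one equilibrium state, with no hyperbolicity or entropy assumption on that state. We apply this to the stochastic Hopf normal form.

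## 1. Introduction

An Axiom A diffeomorphism has finitely many homoclinic classes, and each class carries one equilibrium state for each Hölder potential [Bo]. Without uniform hyperbolicity there can be infinitely many classes, as Newhouse showed [Ne]. Buzzi, Crovisier and Sarig [BCS] extended the homoclinic relation to hyperbolic measures. Using the codings of [Sa, BO], they proved that a class still carries at most one hyperbolic equilibrium state. They also proved that a $C^\infty$ surface diffeomorphism with positive entropy has finitely many ergodic measures of maximal entropy; see [LT] for recent progress in low regularity. Their count of classes needs both dimension two and positive entropy.

Noise is expected to restore finiteness. Araújo [Ar] proved that nondegenerate random perturbations of a diffeomorphism have finitely many ergodic stationary measures. These account only for the invariant measures that are independent of the future noise, whereas random saddles and horseshoes anticipate it. Random equilibrium states have mainly been studied under structural assumptions, such as uniform expansion or hyperbolicity [Ki, Li], non-uniform expansion [SSV], or a complex structure [Co].

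We consider the SDE on $\mathbb R^d$
$$dX_t=b(X_t)\,dt+\sum_{i=1}^m\sigma_i(X_t)\,dW^i_t.\tag{1.1}$$
Lian and Zhang [LZ1] proved that its geometric potential has a unique equilibrium state. In this paper we bound the number of homoclinic classes of (1.1) by a constant depending only on $d$, and we treat general potentials. Our hypotheses are those of [LZ1]:

- **(H1)** $b\in C^\infty$ and $\sigma_i\in C_b^\infty$.
- **(H2)** $\langle x,b(x)\rangle\le C-c|x|^p$ and $|b|+|Db|+|D^2b|\le C(1+|x|^p)$ for some $c,C>0$ and $p>2$.
- **(H3)** $\sum_i\sigma_i\sigma_i^T$ is uniformly elliptic.

Let $(\Omega,\mathscr F,\mathbb P)$ be the two-sided Wiener space, $\theta$ the time-one shift, and $\varphi$ the stochastic flow. Put $f^n_\omega=\varphi(n,\omega)$, $f_\omega=f^1_\omega$ and $\Phi(\omega,x)=(\theta\omega,f_\omega x)$. Each $f_\omega$ is an injective local diffeomorphism. Let $\mu$ be the Markovian measure associated with the unique, exponentially mixing, stationary measure. We use two results of [LZ1].

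**(F1)** (Proposition 2.1 and its proof.) There is a random variable $R\ge2$ with finite moments of all orders such that $f_\omega(\mathbb R^d)\subset\{|x|\le R(\theta\omega)-2\}$. With $B_\omega=\{|x|\le R(\omega)\}$, the function
$$N(\omega)=2+\sup_{B_\omega}\big(\|Df_\omega\|+\|(Df_\omega)^{-1}\|+\|D^2f_\omega\|\big)\tag{1.2}$$
has an integrable logarithm.

**(F2)** (Theorem 1.8.) The measure $\mu$ is the only flow-invariant measure whose entropy equals the sum of its positive Lyapunov exponents.

### 1.1. Homoclinic classes

An *invariant measure* is a $\Phi$-invariant probability $\nu$ with marginal $\mathbb P$. We write $\nu_\omega$ for its sample measures, $h_\nu$ for its fiber entropy, and $\chi^1_\nu\ge\dots\ge\chi^d_\nu$ for its exponents. It is *hyperbolic of index $k$* if almost everywhere $k$ exponents are positive and $d-k$ are negative. Almost every $(\omega,x)$ lies on a unique full orbit $(x_n)_{n\in\mathbb Z}$, where $x_{n+1}=f_{\theta^n\omega}x_n$. We set $\nu\otimes\nu'=\int\delta_\omega\times\nu_\omega\times\nu'_\omega\,d\mathbb P$.

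A *transverse heteroclinic orbit* from $x$ to $x'$ is a full orbit $y$ over $\omega$ with two properties:

- it approaches $x_n$ exponentially as $n\to-\infty$, and $x'_n$ exponentially as $n\to+\infty$;
- the tangent space at $y_0$ splits as $E\oplus F$ with $\dim E=k$, where $E$ is exponentially contracted in the past and $F$ in the future.

Thus $y_0$ is a transverse intersection of the unstable manifold of $x$ with the stable manifold of $x'$.

**Definition 1.1.** Ergodic hyperbolic measures $\nu,\nu'$ of index $k$ are *homoclinically related* if such orbits exist from $x$ to $x'$ and from $x'$ to $x$ on a set of positive $\nu\otimes\nu'$-measure. *Homoclinic classes* are the classes of the equivalence relation that this generates.

### 1.2. Equilibrium states

A *potential* is a pair $(\psi,q)$, where $q\in\mathbb R$ and $\psi(\omega,x)$ is measurable with $\mathbb E\|\psi(\omega,\cdot)\|_{C^\gamma(B_\omega)}<\infty$ for some $\gamma\in(0,1]$. Put
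$$\Sigma(\nu)=\int\sum_i(\chi^i_\nu)^+\,d\nu,\qquad \mathcal E(\nu)=h_\nu+\int\psi\,d\nu-q\,\Sigma(\nu).$$
Ruelle's inequality [LZ2, Theorem 1.6] gives $h_\nu\le\Sigma(\nu)<\infty$. An *equilibrium state* is an invariant measure maximizing $\mathcal E$. Almost all its ergodic components are again equilibrium states. The potential $(0,0)$ gives the measures of maximal entropy, and $(0,1)$ gives the measures in (F2).

### 1.3. Main results

Let $\mathcal S_n$ be the support of the law of $f^n_\omega$ in the compact-open $C^1$ topology. Then $\mathcal S=\bigcup_{n\ge1}\mathcal S_n$ is a semigroup. For a point $o$, put
$$\mathcal H_o=\{Dg(o):g\in\mathcal S,\ g(o)=o,\ Dg(o)\text{ invertible}\}.$$
Let $L_k(o)$ be the largest $n$ for which $\bigwedge^k\mathbb R^d$ contains a chain $0\subsetneq V_1\subsetneq\dots\subsetneq V_n$ of $\mathcal H_o$-invariant subspaces. Write $L_k=L_k(0)$. Then $L_k\le\binom dk$, and $L_k=1$ if the action is irreducible.

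**Theorem 1.2.** *Assume (H1)–(H3), and let $0\le k\le d$.*

*(a) Among any $L_k+1$ ergodic hyperbolic measures of index $k$, two are homoclinically related.*

*(b) For every potential, at most $L_k$ ergodic measures maximize $\mathcal E$ among the hyperbolic measures of index $k$.*

*In particular, (1.1) has at most $2^d$ homoclinic classes, and every potential has at most $2^d$ ergodic hyperbolic equilibrium states.*

In the plane we can count all equilibrium states.

**Theorem 1.3.** *Assume (H1)–(H3) and $d=2$.*

*(a) Every ergodic measure is hyperbolic of index one, except $\mu$ when $\chi^1_\mu\le0$. Hence every potential has at most three ergodic equilibrium states.*

*(b) If $\chi^1_\mu>0$, then any two ergodic measures are homoclinically related, and every potential has at most one equilibrium state.*

*(c) If moreover all derivatives of $b$ grow at most polynomially, then every potential with $q\le0$ has exactly one equilibrium state. In particular, there is a unique measure of maximal entropy.*

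The method also applies to bounded noise of any size. Let $M$ be a closed manifold and $(T_t)_{t\in\mathbb R^m}$ a smooth family of diffeomorphisms. Assume that $T_0=\mathrm{id}$ and that $t\mapsto T_t(x)$ is a submersion at $0$ for every $x$. Let $(\omega_n)$ be i.i.d. in $\mathbb R^m$, with compact support containing a neighborhood of $0$. The definitions above apply with $B_\omega=M$.

**Theorem 1.4.** *For every $C^2$ diffeomorphism $f$ of $M$, the random maps $f_\omega=T_{\omega_0}\circ f$ have finitely many homoclinic classes. The number of ergodic hyperbolic equilibrium states is bounded, uniformly over all potentials.*

**Remark 1.5.** The bound $\binom dk$ holds for every controllable system on a closed manifold, and there it is optimal (Remark 5.2). For $d\ge3$ we make no claim about measures with a zero exponent. For the potential $(0,1)$, (F2) covers those measures as well, and it is an ingredient of Theorem 1.3.

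The proof has two parts. First, independence of the noise turns a single transverse control path into heteroclinic orbits, so unrelated measures give a triangular system in $\bigwedge^k\mathbb R^d$. The linear algebra is that of Lovász's exterior-algebra proof of the two-families theorem [Lo]. Second, exchanging two orbits at rare random times creates entropy. This gives the random version of the local uniqueness theorem of [BCS] that we need, without a coding. The exchange of replicas is inspired by Sheffield's cluster swapping [Sh].

Section 2 sets up hyperbolic branches. Sections 3 and 4 contain the two parts of the argument. Sections 5 and 6 prove the theorems, and Section 7 treats the Hopf normal form.

## 2. Lyapunov charts and hyperbolic branches

In Sections 2–4 we fix a potential and assume only the following.

- $M$ is $\mathbb R^d$ or a closed Riemannian $d$-manifold.
- $(\Omega,\mathscr F,\mathbb P,\theta)$ is a nontrivial two-sided Bernoulli shift, and $\mathscr F_i^j$ is generated by the coordinates in $[i,j)$.
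- $f_\omega$ is an $\mathscr F_0^1$-measurable injective $C^2$ local diffeomorphism of $M$.
- There is a random closed ball $B_\omega$, equal to $M$ in the closed case, such that every invariant measure is carried by $\{B(x,1)\subset B_\omega\}$ and $\log N$ is integrable.

By (F1), equation (1.1) fits this setting.

### 2.1. Branches

Write $v=(u,s)\in\mathbb R^k\times\mathbb R^{d-k}$ and $|v|=\max(|u|,|s|)$, and let $\mathbb B$ be the closed unit ball. A *box* $Q=(a,C,r)$ consists of $a\in M$, an isomorphism $C:\mathbb R^d\to T_aM$, and a small $r>0$. Its chart is $\iota_Q(v)=\exp_a(rCv)$. In this chart the *unstable cone* is $|\dot s|\le|\dot u|$, and the *stable cone* is $|\dot u|\le|\dot s|$.

Fix $\kappa\in(0,\frac12]$. We describe hyperbolicity in the cross form of Shilnikov, as in [PY].

**Definition 2.1.** A *branch* of a local diffeomorphism $g$ from $Q$ to $Q'$ is a $\kappa$-Lipschitz map $\Psi=(\Psi^u,\Psi^s):\mathbb B\to\kappa\mathbb B$ such that
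$$g\big(\iota_Q(\Psi^u(u,s),s)\big)=\iota_{Q'}\big(u,\Psi^s(u,s)\big)\quad\text{on }\mathbb B.$$
Its *domain* is $\operatorname{dom}\Psi=\{\iota_Q(\Psi^u(u,s),s):(u,s)\in\operatorname{int}\mathbb B\}$.

A *chain* over $\omega$ consists of increasing integers $(t_j)_{j\in\mathbb Z}$, boxes $Q_j$, and branches $\Psi_j$ of $f_{\theta^{t_j}\omega}^{t_{j+1}-t_j}$ from $Q_j$ to $Q_{j+1}$.

**Lemma 2.2.**

*(a) Domains are open. Two branches of $g$ from $Q$ to $Q'$ whose domains meet are equal.*

*(b) Branches $\Psi$ of $g$ from $Q$ to $Q'$ and $\Psi'$ of $g'$ from $Q'$ to $Q''$ compose to a branch of $g'g$. Its domain contains $\operatorname{dom}\Psi\cap g^{-1}\operatorname{dom}\Psi'$.*

*(c) A chain has a unique full orbit $y$ with $y_{t_j}\in\operatorname{dom}\Psi_j$ for all $j$. Along $y$ there is an invariant splitting $E\oplus F$, $\dim E=k$, which lies in the unstable and stable cones at each time $t_j$. In box coordinates, each branch expands $E$ and contracts $F$ by a factor of at least $2$.*

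*Proof.* (a) The parameter $(u,s)$ of a point $p$ can be read from $p$ and $g(p)$. So the parametrization is injective, and invariance of domain shows that $\operatorname{dom}\Psi$ is open. The set $\{\Psi=\Psi'\}\cap\operatorname{int}\mathbb B$ consists exactly of the parameters of $\operatorname{dom}\Psi\cap\operatorname{dom}\Psi'$. It is therefore open and closed in the connected set $\operatorname{int}\mathbb B$.

(b) Given $(u_2,s_0)$, the equations $s_1=\Psi^s(u_1,s_0)$ and $u_1=\Psi'^u(u_2,s_1)$ have a unique solution, which is $\kappa$-Lipschitz in the data. The composed branch is $(\Psi^u(u_1,s_0),\Psi'^s(u_2,s_1))$.

(c) The coordinates of $y_{t_j}$ must satisfy $(u_j,s_{j+1})=\Psi_j(u_{j+1},s_j)$. This is a fixed point equation for a contraction of $\mathbb B^{\mathbb Z}$, and its solution lies in $(\kappa\mathbb B)^{\mathbb Z}$. Differentiating the Lipschitz inequality on the open domain gives
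$$\max(|\dot u_j|,|\dot s_{j+1}|)\le\kappa\max(|\dot u_{j+1}|,|\dot s_j|).$$
So the unstable cone is mapped strictly into itself and expanded by at least $1/\kappa$. The same holds for the stable cone backwards. Take for $E$ a limit of images of horizontal planes from the remote past, and for $F$ a limit of preimages of vertical planes from the remote future. ∎

By Arzelà–Ascoli, having a branch is a closed condition on $g$. By (a), the branch whose domain contains a given point depends on the map and the point in a Borel way. Hence the constructions below are measurable.

### 2.2. Returns to a Pesin block

We use the Oseledets–Pesin reduction and the tempering kernel lemma [BP] in the following form. Let $\nu$ be ergodic and $\eta>0$. For almost every $z=(\omega,x)$ there are an isomorphism $C(z):\mathbb R^d\to T_xM$ and a number $\ell(z)\ge1$, both measurable in $z$, with these properties.

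1. $\|C(z)\|\le1$ and $\ell(\Phi^{\pm1}z)\le e^\eta\ell(z)$. Also $\|C(z)^{-1}\|$, $N(\omega)$ and $\|\psi(\omega,\cdot)\|_{C^\gamma(B_\omega)}$ are at most $\ell(z)$.
2. In the charts $\xi_z(v)=\exp_x(C(z)v)$, on $|v|\le1/\ell(z)$,
$$\xi_{\Phi z}^{-1}f_\omega\xi_z=D(z)+R_z,\qquad R_z(0)=0,\qquad\|DR_z(v)\|\le\ell(z)|v|.$$
3. $D(z)$ is linear and block diagonal. The block of an exponent $\lambda$ changes lengths by factors in $[e^{\lambda-\eta},e^{\lambda+\eta}]$.

If $\nu$ is hyperbolic of index $k$, let $2\chi$ be the least modulus of an exponent, and take $\eta=\gamma\chi/4$. Then $D=\operatorname{diag}(D^u,D^s)$ with $\|(D^u)^{-1}\|,\|D^s\|\le e^{-\chi}$.

A *frame* of $\nu$ based at $a$ is a triple $(a,C_*,\ell_*)$ such that, for every $\delta>0$, the set
$$\Lambda_\delta=\{z:\ell(z)\le\ell_*,\ (x,C(z))\text{ is }\delta\text{-close to }(a,C_*)\}$$
has positive measure. For almost every $z$, the triple $(x,C(z),\lceil\ell(z)\rceil)$ is a frame. The *unstable* and *stable planes* of a frame are $C_*(\mathbb R^k\times0)$ and $C_*(0\times\mathbb R^{d-k})$.

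**Proposition 2.3.** *Fix a frame and $\kappa$, and let $Q=(a,C_*,r)$ with $r$ small enough. There are a set $\Lambda=\Lambda_\delta$ and constants $T_0,K$ with the following property. If $z=(\omega,x)$ and $\Phi^Tz$ lie in $\Lambda$, with $T\ge T_0$, then $f^T_\omega$ has a branch from $Q$ to $Q$ whose domain contains $x$. For $p$ in this domain and $\tau_n=\min(n,T-n)$,*
$$d(p_n,x_n)\le Ke^{-\chi\tau_n/2},\qquad\sum_{n=0}^T|\psi(\theta^n\omega,p_n)-\psi(\theta^n\omega,x_n)|\le K.\tag{2.1}$$
*The log-Jacobians of $f^T_\omega$ at $p$ and at $x$, on any two $k$-planes in the unstable cone, differ by at most $K$.*

We call this the *return branch* of $x$.

*Proof.* Use the chart $\xi_{\Phi^nz}$ at times $0<n<T$, and the chart $v\mapsto\exp_a(C_*v)$ at times $0$ and $T$. The dynamics becomes $v_{n+1}=D_nv_n+R_n(v_n)$, with $D_n=D(\Phi^nz)$.

We have $\ell(\Phi^nz)\le\ell_*e^{\eta\tau_n}$, and the two changes of chart tend to the identity in $C^1$ as $\delta\to0$. So, given $\zeta>0$, we can choose $r$ and then $\delta$ so small that
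$$\|DR_n(v)\|\le\zeta e^{-\chi\tau_n/4}\quad\text{for }|v|\le2re^{-\chi\tau_n/2},\qquad|R_n(0)|\le\zeta r.\tag{2.2}$$
Moreover $R_n(0)=0$ unless $n\in\{0,T-1\}$.

Orbits with prescribed data $(u_T,s_0)\in r\mathbb B$ are the solutions of
$$s_n=D^s_{n-1}\cdots D^s_0s_0+\sum_{j<n}D^s_{n-1}\cdots D^s_{j+1}R^s_j(v_j),$$
$$u_n=(D^u_{T-1}\cdots D^u_n)^{-1}u_T-\sum_{j\ge n}(D^u_j\cdots D^u_n)^{-1}R^u_j(v_j).$$
Use the norm $\|v\|=\max_ne^{\chi\tau_n/2}|v_n|$. The terms containing the data have norm at most $|(u_T,s_0)|$. On the ball $\|v\|\le2r$, the sums have norm at most $c\zeta r$ and Lipschitz constant at most $c\zeta$, where $c=c(\chi)$.

If $c\zeta\le\kappa/4$, there is thus a unique solution in this ball, and it is $2$-Lipschitz in the data. The map $(u_T,s_0)\mapsto(u_0,s_T)$ has size at most $(e^{-\chi T}+c\zeta)r$ and Lipschitz constant at most $e^{-\chi T}+2c\zeta$. For large $T$ it is a branch after rescaling by $r$.

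For small $\delta$, the orbit of $x$ is a solution in the ball with small data, so $x$ lies in the domain. The bound $\|v\|\le2r$ gives the first part of (2.1). The second part follows because $\eta\le\gamma\chi/4$.

For small $\zeta$, (2.2) shows that the cone $|\dot s|\le|\dot u|$ is preserved at every step. On a plane in this cone, the log-determinant of the $u$-component at step $n$ differs from $\log|\det D^u_n|$ by at most $2k\zeta e^{-\chi\tau_n/4}$. These errors have bounded sum. Passing to Riemannian volume at the two ends adds a bounded error. ∎

## 3. Counting homoclinic classes

In this section we bound the number of mutually unrelated measures. Write $x\leadsto y$ if some $g\in\mathcal S$ satisfies $g(x)=y$ with $Dg(x)$ invertible. The *control class* of $o$ is $\{x:o\leadsto x\leadsto o\}$.

Let $\nu^1,\dots,\nu^n$ be distinct ergodic hyperbolic measures of index $k$. Give each one a frame, with base $a_i$, unstable plane $E_i$ and stable plane $F_i$. A *connection* from $i$ to $j$ is a map $g\in\mathcal S$ with
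$$g(a_i)=a_j,\qquad Dg(a_i)E_i\oplus F_j=T_{a_j}M.$$
Fix one connection for each ordered pair that has one. Take $\kappa$ and then a common $r$ small enough for Proposition 2.3 and for Lemma 3.1 below. This gives boxes $Q^i$, sets $\Lambda^i$, and a common $T_0$.

Choose disjoint invariant sets $Z^i$ of full $\nu^i$-measure. We require that their points visit $\Lambda^i$ with frequency $\nu^i(\Lambda^i)$, and satisfy Birkhoff's theorem for $\log N$, in both time directions.

Let $(\omega,x)\in Z^i$ and $(\omega,x')\in Z^j$. A *passage* from $x$ to $x'$ over $[s,t]$ is a branch of $f^{t-s}_{\theta^s\omega}$ from $Q^i$ to $Q^j$, where $\Phi^s(\omega,x)\in\Lambda^i$ and $\Phi^t(\omega,x')\in\Lambda^j$. Write $x\to x'$ if there are passages with $s$ arbitrarily large.

This relation is $\Phi$-invariant. It is transitive, since two passages far apart can be joined by a return branch of the middle orbit. By Poincaré recurrence, $\nu^i\otimes\nu^j$-almost every pair with one passage satisfies $x\to x'$.

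We write $x\leftrightarrow x'$ if both $x\to x'$ and $x'\to x$. We say that $\nu^i$ and $\nu^j$ are *linked* if $x\leftrightarrow x'$ on a set of positive $\nu^i\otimes\nu^j$-measure.

**Lemma 3.1.** *Suppose there is a connection from $i$ to $j$. If $\kappa$ and then $r$ are small enough, then $x\to x'$ on a set of positive $\nu^i\otimes\nu^j$-measure.*

*Proof.* Let $g_*\in\mathcal S_l$ be the connection.

*Step 1.* We find a $C^1$ neighborhood $\mathcal V$ of $g_*$ with this property. If $g\in\mathcal V$, if $g_1$ has a branch $\Psi_1$ from $Q^i$ to $Q^i$, and if $g_2$ has a branch $\Psi_2$ from $Q^j$ to $Q^j$, then $g_2gg_1$ has a branch from $Q^i$ to $Q^j$.

As $r\to0$, the map $\iota_{Q^j}^{-1}g_*\iota_{Q^i}$ tends in $C^1(\mathbb B)$ to a linear map $(u_1,s_1)\mapsto(u_2,s_2)$. By transversality its $uu$-block is invertible. So it has a linear cross form $(u_2,s_1)\mapsto(u_1,s_2)$, of norm $K_0$ say.

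Put $K_1=K_0+1$ and require $\kappa K_1\le\frac12$. For small $r$ and $g$ near $g_*$, the contraction principle gives a $K_1$-Lipschitz cross form $\Gamma:\kappa\mathbb B\to\mathbb B$ of $g$. Given $(u_3,s_0)\in\mathbb B$, solve
$$w=\big(\Psi_2^u(u_3,\Gamma^s(w)),\ \Psi_1^s(\Gamma^u(w),s_0)\big)$$
for $w=(u_2,s_1)\in\kappa\mathbb B$. The right side is a contraction in $w$. The solution is $\kappa$-Lipschitz in $(u_3,s_0)$, so $\Gamma(w)$ is $1$-Lipschitz in $(u_3,s_0)$. The required branch is $(\Psi_1^u(\Gamma^u(w),s_0),\Psi_2^s(u_3,\Gamma^s(w)))$.

*Step 2.* The event $V=\{f^l_\omega\in\mathcal V\}$ belongs to $\mathscr F_0^l$ and has positive probability. Put $A^i=\{\omega:\nu^i_\omega(\Lambda^i_\omega)>0\}$, and define
$$A^-_m=\theta^mA^i,\qquad R^-_m=\{f^m_{\theta^{-m}\omega}\text{ has a branch from }Q^i\text{ to }Q^i\},$$
$$A^+_{m'}=\theta^{-l-m'}A^j,\qquad R^+_{m'}=\{f^{m'}_{\theta^l\omega}\text{ has a branch from }Q^j\text{ to }Q^j\}.$$
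By Proposition 2.3 and the ergodic theorem,
$$\mathbb P(A^-_m\cap R^-_m)\ge\nu^i(\Lambda^i\cap\Phi^m\Lambda^i)\ge\tfrac12\nu^i(\Lambda^i)^2$$
for infinitely many $m$. The analogous bound holds for $A^+_{m'}\cap R^+_{m'}$.

We have $R^-_m\in\mathscr F_{-\infty}^0$ and $R^+_{m'}\in\mathscr F_l^\infty$. Since $A^i$ is a limit of cylinder events, $A^-_m$ is approximated by events of $\mathscr F_{-\infty}^0$, with error tending to $0$ as $m\to\infty$. Likewise $A^+_{m'}$ is approximated by events of $\mathscr F_l^\infty$. By independence, along suitable sequences $m,m'\to\infty$,
$$\mathbb P(A^-_m\cap R^-_m\cap V\cap R^+_{m'}\cap A^+_{m'})\ge\tfrac14\nu^i(\Lambda^i)^2\,\nu^j(\Lambda^j)^2\,\mathbb P(V)-o(1)>0.$$
For $\omega$ in this event, Step 1 gives a passage over $[-m,l+m']$ for a set of pairs of positive $\nu^i_\omega\times\nu^j_\omega$-measure. ∎

**Lemma 3.2.** *Linked measures are homoclinically related.*

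*Proof.* Suppose $x\to x'$. Form a chain from return branches of $x$, one passage, and return branches of $x'$. Choose the return times successively, each one as close as possible to the previous one subject to a gap of at least $T_0$. Let $y$ be the orbit of this chain.

By Lemma 2.2(a) and (b), a composition of return branches is again a return branch. Applying (2.1) to longer and longer compositions shows that $y$ approaches $x$ exponentially in the past and $x'$ exponentially in the future.

Lemma 2.2(c) gives the splitting, with exponential contraction along the times $t_j$. Here $|t_j|=O(|j|)$ and $t_{j+1}-t_j=o(|t_j|)$. Since the averages of $\log N$ converge, the contraction extends to all times. ∎

**Theorem 3.3.** *Suppose that all the frames are based in the control class of $o$. If $n>L_k(o)$, then two of the measures $\nu^1,\dots,\nu^n$ are linked.*

*Proof.* Assume that no two are linked.

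**Claim.** *The measures can be numbered so that there is no connection from $i$ to $j$ when $i<j$.*

On $Z^i$ consider the functions
$$c_i=\sum_j\nu^j_\omega\{y:x\to y\},\qquad b_i=\nu^i_\omega\{y:x\leftrightarrow y\}.$$
They are invariant, hence constant almost everywhere. Almost every pair of points of $\Lambda^i_\omega$ returns to $\Lambda^i$ simultaneously infinitely often. Their return branches are passages in both directions. Hence $b_i>0$.

Suppose there is a connection from $i$ to $j\ne i$. By Lemma 3.1, a set of pairs of positive measure satisfies $x\to x'$ but not $x'\to x$. For such a pair, transitivity shows that $\{y:x'\to y\}$ and $\{y:x\leftrightarrow y\}$ are disjoint subsets of $\{y:x\to y\}$. Thus $c_i\ge c_j+b_i>c_j$. Numbering the measures so that $c_1\le\dots\le c_n$ proves the claim.

Choose $g_i,g_i'\in\mathcal S$ with $g_i(a_i)=o$ and $g_i'(o)=a_i$, with invertible derivatives at these points. Let $e_i\in\bigwedge^kT_oM$ represent the plane $Dg_i(a_i)E_i$. Let $\lambda_i$ be the linear functional on $\bigwedge^kT_oM$ obtained by applying $\bigwedge^kDg_i'(o)$ and wedging with a multivector representing $F_i$. The space
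$$U_i=\operatorname{span}\{He_i:H\in\mathcal H_o\}$$
is $\mathcal H_o$-invariant.

If $\lambda_j(He_i)\ne0$ with $H=Dg(o)$, then $g_j'gg_i$ is a connection from $i$ to $j$. By the claim, $\lambda_j$ therefore vanishes on $U_i$ for $i<j$.

Next let $H=D(g_jg_j')(o)\in\mathcal H_o$. It is invertible and preserves the finite-dimensional space $U_j$. Since $He_j\in U_j$, we get $H^{-1}e_j\in U_j$. Also $Dg_j'(o)H^{-1}Dg_j(a_j)$ is the identity and $E_j\oplus F_j=T_{a_j}M$. So $\lambda_j(H^{-1}e_j)\ne0$.

The invariant spaces $U_1+\dots+U_j$ are thus nonzero and strictly increasing in $j$. This gives $n\le L_k(o)$, a contradiction. ∎

## 4. Entropy gain by exchanging orbits

In this section we show that two linked measures cannot both maximize $\mathcal E$.

**Theorem 4.1.** *If $\nu\ne\nu'$ are linked, there is an invariant measure $\bar\nu$, hyperbolic of the same index, with*
$$2\mathcal E(\bar\nu)>\mathcal E(\nu)+\mathcal E(\nu').$$

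*Proof.* We write $h(\cdot\mid\cdot)$ for entropy relative to a factor. We use its standard properties [Do, KL]: the Abramov–Rokhlin formula, subadditivity with equality for relatively independent joinings, ergodic decomposition, and invariance under finite extensions.

The measure $\nu\otimes\nu'$ has entropy $h_\nu+h_{\nu'}$ relative to $\omega$. Almost every ergodic component has marginals $\nu,\nu'$, hence entropy at most this sum, and therefore equal to it. Fix such a component $\rho$ on which $x\leftrightarrow x'$ almost surely. Write $X=(\omega,x,x')$, and let $\hat\Phi$ be the map acting on these triples.

*Step 1: the exchange.* Passages can be lengthened at both ends by return branches. So there are a set $G$ with $\rho(G)>0$ and integers $s,s',t,t'\in[0,n_0]$ such that every $X\in G$ has four branches:

- the return branches of $x$ over $[s,t]$ and of $x'$ over $[s',t']$;
- a passage from $x$ to $x'$ over $[s,t']$, and a passage from $x'$ to $x$ over $[s',t]$.

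Shrinking $G$, we arrange three further properties.

- **(G1)** The four domains contain four fixed points, the same for all $X\in G$. This is possible because domains are open. By Lemma 2.2(a), the four branches are then determined by $\omega$.
- **(G2)** $N(\theta^n\omega)$ and $\|\psi(\theta^n\omega,\cdot)\|_{C^\gamma}$ are bounded on $G$ for $0\le n\le n_0$.
- **(G3)** Return times to $G$ exceed $n_0+T_0$. This is possible because $\rho$ is aperiodic.

Mark each integer with probability $\varepsilon$, independently of everything else. Let $S$ be the set of marked $n$ with $\hat\Phi^nX\in G$, and let $S_n$ be its indicator. The set $S$ has density $\bar\varepsilon=\varepsilon\rho(G)$. Let $\sigma_0=\pm1$ be uniform and independent, and put $\sigma_{n+1}=(-1)^{S_n}\sigma_n$. The process $(X,S,\sigma)$ is stationary.

For consecutive elements $\tau<\tau^+$ of $S$, the orbit $x$ has a *short* return branch over $[\tau+s,\tau+t]$ and a *long* one over $[\tau+t,\tau^++s]$. These form a chain whose orbit is $x$. The same holds for $x'$ with $s',t'$.

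At every $\tau\in S$, replace the two short branches by the two passages. We obtain two new chains, each using long branches of $x$ and of $x'$ alternately. Let $y,y'$ be their orbits, labelled so that $y$ follows $x$ just before $\tau$ exactly when $\sigma_\tau=1$.

The construction commutes with the shift. By the symmetry $\sigma\mapsto-\sigma$, the points $(\omega,y_0)$ and $(\omega,y'_0)$ have the same law $\bar\nu$, which is an invariant measure. By Lemma 2.2(c), $\bar\nu$ is hyperbolic of index $k$. For each of the four orbits $x,x',y,y'$, the sum of the positive exponents is the volume growth rate of its plane $E$.

On the long branches, Proposition 2.3 compares $y,y'$ with $x,x'$. On the intervals $[\tau,\tau+n_0]$ we use (G2). Thus each element of $S$ changes the total Birkhoff sum of $\psi$, and the total log-Jacobian on $E$, by a bounded amount. The ergodic theorem gives
$$\Big|2\!\int\!\psi\,d\bar\nu-\!\int\!\psi\,d\nu-\!\int\!\psi\,d\nu'\Big|+\big|2\Sigma(\bar\nu)-\Sigma(\nu)-\Sigma(\nu')\big|\le K_2\bar\varepsilon,\tag{4.1}$$
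with $K_2$ independent of $\varepsilon$.

*Step 2: the exchange can be undone.* Suppose $(\omega,y,y',S,\sigma)$ is known. Each long branch is the unique branch whose domain contains the corresponding point of $y$ or $y'$. Each short branch is known by (G1). By Lemma 2.2(c), these determine $x$ and $x'$. So the Borel map $(X,S,\sigma)\mapsto(\omega,y,y',S,\sigma)$ is injective, hence an isomorphism onto its image.

Given $X$, the variables $S_n$ are independent. Therefore
$$h(X,S,\sigma\mid\omega)\ge h_\nu+h_{\nu'}+\bar\varepsilon\log(1/\varepsilon).$$
In the other coordinates, $\sigma$ is a two-point extension. So the same entropy is at most $2h_{\bar\nu}+h(S\mid\omega,y,y')$. For every function $\hat S_0$ of $(\omega,y)$ we conclude that
$$2h_{\bar\nu}\ge h_\nu+h_{\nu'}+\bar\varepsilon\log(1/\varepsilon)-H(S_0\mid\hat S_0).\tag{4.2}$$

*Step 3: the exchanges can be detected.* Since $\nu\ne\nu'$, there is a bounded measurable $\phi(\omega,x)$, uniformly Lipschitz in $x$, with $\int\phi\,d\nu=1$ and $\int\phi\,d\nu'=-1$. Consider the time windows $[-n_1,0)$ and $[n_0,n_0+n_1)$. Put $\hat S_0=1$ if the averages of $\phi$ along $y$ over these windows have opposite signs, and $\hat S_0=0$ otherwise.

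Let $\mathcal B$ be the set of $X$ for which one of the four corresponding averages along $x,x'$ differs from its mean by more than $\frac12$. Then $\rho(\mathcal B)\to0$ as $n_1\to\infty$.

By (2.1), the average along $y$ over a window inside a long branch differs by $O(1/n_1)$ from that of the orbit it follows. So for large $n_1$ we have $\hat S_0=S_0$ whenever $X\notin\mathcal B$ and no nonzero integer in $[-n_0-n_1,n_0+n_1]$ is marked.

Given $\delta\in(0,\frac12)$, choose $n_1$ so large that also $\rho(\mathcal B)\le\delta\rho(G)/2$. Then choose $\varepsilon$ with $(2n_0+2n_1+1)\varepsilon\le\delta/2$. It follows that
$$P(\hat S_0=1)\le\delta,\qquad P(\hat S_0=1\mid S_0=1)\ge\tfrac12.$$

Conditional entropy is bounded by the cross entropy of any prediction. Predict $S_0=1$ with probability $\bar\varepsilon/\delta$ if $\hat S_0=1$, and with probability $\bar\varepsilon$ otherwise. Using $-\log(1-v)\le2v$ for $0\le v\le\frac12$, we get
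$$H(S_0\mid\hat S_0)\le\bar\varepsilon\log(1/\bar\varepsilon)-\tfrac12\bar\varepsilon\log(1/\delta)+4\bar\varepsilon.$$
Together with (4.1) and (4.2), this yields
$$2\mathcal E(\bar\nu)-\mathcal E(\nu)-\mathcal E(\nu')\ge\bar\varepsilon\Big(\tfrac12\log(1/\delta)+\log\rho(G)-4-(1+|q|)K_2\Big).$$
Neither $G$ nor $K_2$ depends on $\delta$, so the right side is positive for small $\delta$. ∎

## 5. Proofs of Theorems 1.2 and 1.4

In this section we identify the control classes. For (1.1), let $\mathcal G$ be the group generated by the flows $e^{c\sigma_i}$, $c\in\mathbb R$.

**Lemma 5.1.** *Under (H1)–(H3), $\mathcal G$ acts transitively on $\mathbb R^d$ and $\mathcal G\mathcal S_1\subset\mathcal S_1$. In particular, $\mathbb R^d$ is a single control class.*

*Proof.* At each $x$, some $d$ of the fields $\sigma_i$ are linearly independent. For these, the map
$$(c_1,\dots,c_d)\mapsto e^{c_1\sigma_{i_1}}\cdots e^{c_d\sigma_{i_d}}x\tag{5.1}$$
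is a local diffeomorphism at $0$. So the orbits of $\mathcal G$ are open, and there is only one.

Add the drift $c\sigma_i/\tau$ to (1.1) during $[1-\tau,1]$. This is a Cameron–Martin shift of the noise, so the new time-one map still lies in $\mathcal S_1$ almost surely. It equals $\phi_\tau\circ\varphi(1-\tau,\omega)$. After a time change, $\phi_\tau$ has the law of the time-one map of
$$dX=(c\sigma_i+\tau b)(X)\,dt+\sqrt\tau\sum_j\sigma_j(X)\,dW^j.$$
Cut off $b$ outside a large ball and use the continuous dependence of stochastic flows on the parameter $\sqrt\tau$ [Ku]. This shows that $\phi_\tau\to e^{c\sigma_i}$ in probability in $C^1_{\rm loc}$ as $\tau\to0$. As $\mathcal S_1$ is closed, $e^{c\sigma_i}f_\omega\in\mathcal S_1$ almost surely. Hence $e^{c\sigma_i}\mathcal S_1\subset\mathcal S_1$. ∎

*Proof of Theorem 1.2.* By Lemma 5.1 and Theorem 3.3, two of any $L_k+1$ ergodic hyperbolic measures of index $k$ are linked. Lemma 3.2 gives (a), and Theorem 4.1 gives (b). ∎

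*Proof of Theorem 1.4.* By compactness there is $c>0$ such that, for every $x$, the points $T_t(x)$ with $t$ in the support of the noise cover $B(x,c)$. Let $V$ be a neighborhood of $0$ on which $d(T_tx,x)<c/4$ for all $x$. Put $c'=c/(4+4\operatorname{Lip}f)$.

Let $\nu$ be ergodic and hyperbolic. The event $A=\{\omega_{-1},\omega_0\in V\}$ has positive probability. So we can choose a frame whose base $a$ lies in the support of the spatial marginal of $\nu|_A$. By recurrence there is an orbit segment $x_0,\dots,x_T$, with $T\ge2$, whose endpoints lie in $B(a,c')$ and whose first and last noise values lie in $V$.

For $y,y'\in B(a,c')$ we have $d(f(y),x_1)<c$ and $d(f(x_{T-1}),y')<c$. Changing the first and last noise values therefore gives $y\leadsto y'$. So the control class of $a$ contains a ball of radius $c'$.

Distinct control classes are disjoint, so only finitely many contain such a ball. Apply Theorem 3.3, Lemma 3.2 and Theorem 4.1 in each of these classes. ∎

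**Remark 5.2.** On $M=(\mathbb P^1)^d$, let independent matrices $R_\vartheta\operatorname{diag}(2,\frac12)$ act on the factors, where $R_\vartheta$ is a uniformly distributed rotation. There is one control class. In each factor the two Oseledets lines form a random sink and a random source. Their products give $\binom dk$ random fixed points of index $k$.

No two of these are related, because an orbit cannot run from the sink to the source in any factor. All of them are measures of maximal entropy, since products of circle diffeomorphisms have zero entropy. So both bounds $\binom dk$ are attained.

## 6. Proof of Theorem 1.3

We first exclude measures without a negative exponent.

**Lemma 6.1.** *Under (H1)–(H3), every ergodic measure satisfies $\chi^d_\nu<0$.*

*Proof.* Put $\pi_n(y)=\mathbb P(y\in f^n_\omega(\mathbb R^d))$. By (F1), $\pi_1$ is integrable, and there is a closed ball $B$ that contains $f_\omega(\mathbb R^d)$ with probability at least $\frac12$. Outside $B$ we have $\pi_2\le\frac12$.

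For $y\in B$, Lemma 5.1 provides $g\in\mathcal S_1$ with $y\notin g(B)$. This condition is open in $(g,y)$. Compactness of $B$ and independence then give $\sup\pi_2\le1-c$ for some $c>0$.

A point has at most one preimage under $f^n_{\theta^2\omega}$, and this preimage is independent of $f^2_\omega$. So $\pi_{n+2}\le(1-c)\pi_n$. By Borel–Cantelli, there is $c'>0$ such that, almost surely,
$$\operatorname{Leb}f^n_\omega(\mathbb R^d)\le e^{-c'n}\quad\text{for all large }n.\tag{6.1}$$

Suppose $\chi^d_\nu\ge0$. In the charts of Section 2.2 we then have $\|D(z)^{-1}\|\le e^\eta$. By the contraction principle, the chart map sends the ball of radius $\varrho$ over the ball of radius $e^{-2\eta}\varrho$, provided $\ell(z)\varrho\le e^{-\eta}-e^{-2\eta}$.

Iterating along a typical orbit, we find that $f^n_\omega(\mathbb R^d)$ contains a ball of radius $c(z)e^{-3\eta n}$ with $c(z)>0$. This contradicts (6.1) if $3d\eta<c'$. ∎

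**Lemma 6.2.** *If $d=2$ and $\chi^1_\mu>0$, then $L_1=1$.*

*Proof.* Suppose that a line $U$ is $\mathcal H_0$-invariant. For $x\in\mathbb R^2$, choose $g\in\mathcal S$ with $g(0)=x$ and $Dg(0)$ invertible, and put $L(x)=Dg(0)U$. Composing with a fixed map from $x$ back to $0$ shows that $L(x)$ does not depend on $g$. So almost every $f_\omega$ preserves the line field $L$. By Lemma 5.1, $\mathcal G$ preserves it too, and (5.1) shows that $L$ is smooth.

A smooth line field on the plane is generated by a nonvanishing vector field. By the Poincaré–Bendixson theorem, each leaf meets each embedded transversal arc at most once.

By Lemma 6.1, $\mu$ is hyperbolic of index one. An invariant line field coincides almost everywhere with one of its two Oseledets fields. So $L(a)$ is the unstable or the stable line of a frame of $\mu$ based at $a$.

Take a small box $Q$ and a set $\Lambda$ from Proposition 2.3. Through the center of $Q$ there are $1$-Lipschitz graphs $\Gamma^u=\{s=\gamma^u(u)\}$ and $\Gamma^s=\{u=\gamma^s(s)\}$, one contained in a leaf and the other transverse to $L$.

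Let $\Psi$ be a branch of $g=f^T_\omega$ from $Q$ to $Q$. The contraction
$$w\mapsto\big(\gamma^s(\Psi^s(w)),\gamma^u(\Psi^u(w))\big)$$
has a fixed point in $\kappa\mathbb B$. So $\operatorname{dom}\Psi$ contains a point of $\Gamma^u\cap g^{-1}\Gamma^s$. Of the arcs $g(\Gamma^u)$ and $\Gamma^s$, one lies in a leaf and the other is transverse to $L$, so they meet at most once. By Lemma 2.2(a), $g$ has at most one branch from $Q$ to $Q$.

Almost every pair $x,x'\in\Lambda_\omega$ returns to $\Lambda$ simultaneously, infinitely often in both time directions. The two points are therefore orbits of the same chain, and $x=x'$. Thus $\mu_\omega$ has atoms. By ergodicity it is uniform on a finite set, so $h_\mu=0$. This contradicts (F2). ∎

The next proposition adapts the classical Yomdin–Newhouse argument to our non-compact setting. For related semicontinuity results for SDEs, see [LiZ].

**Proposition 6.3.** *Assume (H1)–(H3), and that all derivatives of $b$ grow at most polynomially. Then every potential with $q\le0$ has an equilibrium state.*

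*Proof.* Invariant measures are carried by the compact random set $B_\omega$. So they form a compact set in the narrow topology [Cr]. On this set $\int\psi\,d\nu$ is continuous. The function $\Sigma$ is upper semicontinuous, being the infimum over $n$ of $\frac1n\int\log\max_j\|\bigwedge^jDf^n_\omega\|\,d\nu$. It remains to prove that $h_\nu$ is upper semicontinuous.

**Claim.** *For every $j$, the function $\log^+\sup_{B_\omega}\|D^jf_\omega\|$ is integrable.*

The proof of [LZ1, Claim 2.2] bounds each moment of the supremum over $t\le1$ of $|\varphi|$, $\|D\varphi\|$ and $\|(D\varphi)^{-1}\|$ by $Ce^{C|x|^2}$. The derivative $D^j\varphi$ solves the first variation equation with inhomogeneous terms. These are polynomials in the lower derivatives, with coefficients of polynomial growth in $\varphi$.

Variation of constants and the Hölder and Burkholder inequalities extend the bound to $D^j\varphi$ by induction. Sobolev's inequality then gives $\mathbb E\sup_{|x|\le n}\|D^jf_\omega\|\le Ce^{Cn^2}$. So $\sum_ne^{-(C+1)n^2}\sup_{|x|\le n}\|D^jf_\omega\|$ is integrable. Taking the term $n=\lceil R\rceil$ and using $\mathbb ER^2<\infty$ proves the claim.

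We use the Yomdin–Gromov lemma [Yo, Gr]. Let $F:[0,1]^d\to\mathbb R^d$ be $C^l$ with $\|D^lF\|\le A$, where $A\ge1$. Then $\{|F|\le1\}$ is covered by the images of at most $c(l,d)A^{d/l}$ maps $\phi:[0,1]^d\to[0,1]^d$ such that the derivatives of $\phi$ and $F\circ\phi$ of orders $1,\dots,l$ are bounded by $1$.

Fix $l$ and $n$. Let $\mathcal P$ be a grid of cubes of diameter $\epsilon\le(1+\sqrt d)^{-1}$, and put
$$A_\epsilon(\omega)=1+\max_{1\le j\le l}\epsilon^{j-1}\sup_{B_\omega}\|D^jf^n_\omega\|.$$
By the claim and (F1), $\log A_\epsilon$ is integrable and $\limsup_{\epsilon\to0}\mathbb E\log A_\epsilon\le n\,\mathbb E\log N$.

Consider the points on full orbits that share a given $\mathcal P$-itinerary at the times $0,n,\dots,mn$. Rescale by $1/\epsilon$ around one of these orbits and apply the lemma $m$ times. This covers the set by at most $\prod_{i<m}cA_\epsilon(\theta^{in}\omega)^{d/l}$ images of maps $\phi$ on $[0,1]^d$ with $\|D(f^{in}_\omega\phi)\|\le\epsilon$ for all $i\le m$. Here $c$ depends only on $l$ and $d$.

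For a finer grid $\mathcal P'$, each such image realizes at most $C(\mathcal P')2^{dm}$ itineraries. Letting $m\to\infty$ and then refining $\mathcal P'$, we get
$$h_\nu\le h_\nu(\mathcal P)+\frac{\log(2^dc)}n+\frac d{nl}\,\mathbb E\log A_\epsilon$$
for all invariant $\nu$. Choosing $l$, then $n$, then $\epsilon$ makes the error as small as we wish.

The logarithm of the number of cubes meeting $B_\omega$ is integrable. So merging all sufficiently distant cubes into one atom changes $h_\nu(\mathcal P)$ by a uniformly small amount. Given $\nu$, translate the grid so that its boundary is $\nu$-null. The entropy of the resulting finite partition is an infimum, over the length of itineraries and over finite partitions of $\Omega$, of conditional entropies that are continuous at $\nu$. This proves upper semicontinuity. ∎

*Proof of Theorem 1.3.* Let $\nu$ be ergodic. By Lemma 6.1, $\chi^2_\nu<0$. So $\nu$ is hyperbolic of index one unless $\chi^1_\nu\le0$.

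Suppose $\chi^1_\nu\le0$, and let $(\Phi_t)$ be the skew-product flow. The measure $\int_0^1(\Phi_t)_*\nu\,dt$ is flow-invariant and has no positive exponent. Its entropy is zero by Ruelle's inequality, so it equals $\mu$ by (F2). The stationary measure is mixing, so $\mu$ is $\Phi$-ergodic. Hence $(\Phi_t)_*\nu=\mu$ for almost every $t$, and $\nu=\mu$.

Since $L_1\le2$, part (a) follows from Theorem 1.2. If $\chi^1_\mu>0$, all ergodic measures have index one, and $L_1=1$ by Lemma 6.2. Theorem 1.2 then gives (b), and Proposition 6.3 gives (c). ∎

## 7. Equilibrium states for the Hopf normal form

For additive noise, irreducibility can be read from the drift.

**Lemma 7.1.** *Assume (H1)–(H3) with constant $\sigma_i$. Suppose that the matrices $Db(x)-Db(0)$, $x\in\mathbb R^d$, acting as derivations, have no common proper nonzero invariant subspace in $\bigwedge^k\mathbb R^d$. Then $L_k=1$.*

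*Proof.* The flow depends continuously on the noise path, and Wiener measure has full support. By (H3), every smooth loop $X_t$ at $0$ is a controlled trajectory. So $\mathcal H_0$ contains the time-one solution of $\dot J=Db(X_t)J$, $J_0=I$.

Approximating piecewise constant paths, we see that the closure of $\mathcal H_0$ contains $e^{tDb(x)}e^{(1-t)Db(0)}$ for $0\le t\le1$. Differentiating at $t=0$ shows that every $\mathcal H_0$-invariant subspace is invariant under $Db(x)-Db(0)$. ∎

The hypothesis holds for every $k$ when these matrices generate a Lie algebra containing $\mathfrak{sl}_d$.

Now let $J$ be rotation by $\pi/2$. For $a,\sigma>0$ and $\alpha,\beta,\mathsf b\in\mathbb R$, consider the Hopf normal form
$$dX=\big((\alpha-a|X|^2)X+(\beta-\mathsf b|X|^2)JX\big)\,dt+\sigma\,dW\quad\text{on }\mathbb R^2.\tag{7.1}$$

**Theorem 7.2.** *For all parameters, (7.1) has at most one homoclinic class of index one. Every potential has at most one ergodic equilibrium state other than $\mu$. If $\chi^1_\mu>0$, then every potential with $q\le0$ has exactly one equilibrium state.*

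*Proof.* The drift is polynomial, and (H1)–(H3) hold with $p=4$. We compute
$$Db(x)-Db(0)=-(aI+\mathsf bJ)(|x|^2I+2xx^T).$$
The matrices $|x|^2I+2xx^T$ span the symmetric matrices, and $aI+\mathsf bJ$ is invertible. So no line is invariant, and $L_1=1$ by Lemma 7.1. Apply Theorems 1.2 and 1.3. ∎

The inequality $\chi^1_\mu>0$ holds in the shear interval found in [LZ1, Theorem 6.1], and for all sufficiently large $\mathsf b$ when the other parameters are fixed [Ba]. In these regimes (7.1) has a unique measure of maximal entropy.
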